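\documentclass{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\cxi{\mathbf{i}}
\def\cS{\mathcal{S}}
\def\cJ{\mathcal{J}}
\def\cF{\mathcal{F}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Coeff}{Coeff}

\title{All Hamiltonians of the quantum integrable hierarchy of an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for all Hamiltonian densities of the quantum double ramification hierarchy of an elliptic curve, to all orders in the dispersion, quantization and degree parameters. This extends the formula of Rossi, Shadrin and Singh for the potential of the hierarchy to arbitrary descendants. The densities are expressed through cluster integrals of a single quasimodular current, which is also the coefficient of a quantum Lax operator of intermediate long wave type. We also prove that the hierarchy is not Miura trivial, answering a question of the same authors.
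\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The quantum double ramification (DR) hierarchy of Buryak and Rossi \cite{BR16} attaches a family of commuting quantum Hamiltonians to a cohomological field theory. Their densities $G_{\alpha,d}$ are generating series for the integrals of the theory against the DR cycle, a Hodge class and the $d$-th power of a psi class. A recursion determines all of them from one Hamiltonian, but it can rarely be solved in closed form.

For the Gromov--Witten theory of an elliptic curve, the classical hierarchy is dispersionless in suitable coordinates \cite{Bur23}, so the interest lies in the quantum corrections. Rossi, Shadrin and Singh \cite{RSS} computed the potential of the quantum hierarchy, using integrals evaluated by Oberdieck and Pixton \cite{OP23}. Their formula gives the four primary Hamiltonians and $\overline G_{1,1}$. These are linear in $\hbar$, and in positive genus they involve only $\lambda_{g-1}$. The higher Hamiltonians, where all Hodge classes can occur, were left to the recursion.

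Here we solve the recursion. Three of the four towers of densities are obtained by odd derivations from the tower $G_{4,d}$ of the point class. For this tower we prove (Theorem~\ref{thm:main}) that, for every $k\geq1$,
\[
1+\sum_{d\geq-1}\Big(\frac{k\varepsilon^2}{\cxi\hbar}\Big)^{d+2}G_{4,d}(x)=\big\la\,\cJ(x+\varepsilon s_1)\star\cdots\star\cJ(x+\varepsilon s_k)\,\big\ra_k .
\]
Interpolation in $k$ then gives each $G_{4,d}$. The bracket is an explicitly regularized average over a simplex of dimension $k-1$. The current $\cJ$ is the exponential of a differential polynomial built from the Jacobi theta function (Proposition~\ref{prop:closed}). The theorem evaluates all integrals of the Gromov--Witten classes of the elliptic curve against $\mathrm{DR}_g\,\lambda_j\,\psi_1^d$, with arbitrary even and odd insertions.

Two questions were raised in \cite{RSS}: whether the quantum hierarchy is Miura trivial and, if it is not, whether it or one of its limits is a known integrable model. We answer the first in the negative (Proposition~\ref{prop:miura}). As for the second, the limit $q=0$ is the intermediate long wave (ILW) hierarchy with values in the cohomology of the curve. For arbitrary $q$, the current $\cJ$ gives a quantum deformation of the ILW Lax operator (Remark~\ref{rem:lax}).

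Several ideas in the proof come from other settings. We construct $\cJ$ from a Riemann--Hilbert problem of the kind used for Seiberg--Witten prepotentials \cite{MN,NP}, and the combinations in which its poles cancel are the characters of Nekrasov and Pestun \cite{NP}. Its solution involves the quasi-Jacobi forms that van Ittersum, Oberdieck and Pixton \cite{IOP} introduced for K3 surfaces. Integrals of motion given by multiple integrals of currents are familiar for deformed $W$-algebras and quantum toroidal algebras \cite{FKSW,FJM}. Our bracket is a regularized Mayer cluster integral for the gas of hard rods \cite{Ton}.

Some questions stay open. We do not determine the spectrum of the Hamiltonians. Also, quasimodularity is manifest in our formula for $\cJ$, but not in the cluster integrals with $k\geq2$.

\subsection*{Conventions and Notations}
\begin{itemize}
\item We sum over repeated upper and lower Greek indices, and write $\cxi=\sqrt{-1}$ and $D_q=q\,\partial/\partial q$.
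\item We put $\kappa=\varepsilon^2/(\cxi\hbar)$, $\cS_t=\sinh(t\partial_x/2)/(t\partial_x/2)$ and $\cS=\cS_\varepsilon$.
\item The symbol $\overline h=\int h\,dx$ denotes the constant Fourier coefficient of $h$.
\item A distribution $\mu$ with finite support is paired with a function $\xi$ by $\la\mu,\xi\ra$, and $(K*\mu)(y)=\la\mu,K(y-\cdot)\ra$.
\end{itemize}

\section{The quantum double ramification hierarchy of an elliptic curve}

\subsection{Hamiltonian densities}
Let $E$ be an elliptic curve. Choose a basis $e_1=1$, $e_2,e_3\in H^1(E)$, $e_4=e_2\cup e_3$ of $H^*(E)$ with $\int_Ee_4=1$. Let $c_{g,n}$ be the Gromov--Witten classes of $E$, with the degree recorded by $q$. The inverse of the Poincar\'e pairing $\eta_{\alpha\beta}$ has nonzero entries $\eta^{14}=\eta^{41}=\eta^{32}=-\eta^{23}=1$.

We follow the conventions of \cite{RSS}. The fields are $u^\alpha=\sum_{a\in\mathbb Z}p^\alpha_ae^{\cxi ax}$, with $u^2,u^3$ odd, and $u^\alpha_j=\partial_x^ju^\alpha$. The ring of quantum differential polynomials is $\mathcal A=\mathbb C[\![u^\alpha]\!][u^\alpha_{j>0}][\![\varepsilon,\hbar,q]\!]$. Commutators are taken with respect to the normally ordered product $\star$, for which $p^\alpha_a\star p^\beta_{-a}=p^\alpha_ap^\beta_{-a}+\cxi\hbar a\eta^{\alpha\beta}$ when $a>0$. The densities are $G_{\alpha,-1}=\eta_{\alpha\beta}u^\beta$ and, for $d\geq0$,
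\begin{equation}\label{eq:density}
G_{\alpha,d}=\sum_{2g-1+n>0}\frac{(\cxi\hbar)^g}{n!}\sum_{a\in\mathbb Z^n}\int_{\overline M_{g,n+1}}\mathrm{DR}_g\big(-\textstyle\sum a_i,a\big)\,\Lambda(-\kappa)\,\psi_1^d\,c_{g,n+1}\big(e_\alpha\otimes\bigotimes_ie_{\alpha_i}\big)\displaystyle\prod_{i=1}^np^{\alpha_i}_{a_i}e^{\cxi a_ix},
\end{equation}
where $\Lambda(t)=\sum_jt^j\lambda_j$. They belong to $\mathcal A$. Give \emph{weight} $1$ to $u^1_j$ and $\hbar$, weight $\frac12$ to $u^2_j$ and $u^3_j$, and weight $0$ to $u^4_j$, $\varepsilon$ and $q$. A dimension count shows that $G_{4,d}$ has weight $d+2$.

The following relations are proved in \cite[Section 2.3]{BR16}. The proof applies to the graded case with the usual signs, as in \cite{RSS}.

\begin{prop}[\cite{BR16}]\label{prop:rec}
Let $D=\varepsilon\partial_\varepsilon+2\hbar\partial_\hbar+\sum_ju^\alpha_j\,\partial/\partial u^\alpha_j$. For $d\geq-1$,
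\[
\partial_x(D-1)G_{4,d+1}=\frac1\hbar[G_{4,d},\overline G_{1,1}],\qquad
\partial_x\frac{\partial G_{4,d+1}}{\partial u^4}=\frac1\hbar[G_{4,d},\overline G_{4,0}].
\]
\end{prop}

\subsection{DR hierarchy potential}
Let $\mathsf G_{2g}(q)=-\frac{B_{2g}}{4g}+\sum_{m,d\geq1}m^{2g-1}q^{md}$ be the Eisenstein series.

\begin{prop}[{\cite[Proposition 2.4]{RSS}}]\label{prop:RSS}
We have $\overline G_{1,1}=(D-2)\overline G$ and $\overline G_{4,0}=\partial\overline G/\partial u^4$, where
\[
\overline G=\int\Big[\frac{(u^1)^2u^4}2+u^1u^2u^3+\cxi\hbar\sum_{g\geq1}\varepsilon^{2g-2}\Coeff_{t^{2g-2}}\Big((\cS_tu^1_x\,\cS_tu^4_x+\cS_tu^2_x\,\cS_tu^3_x)\,\mathsf G_{2g}(qe^{\cS_tu^4})\Big)\Big]dx.
\]
\end{prop}

For a function $F$ of the variables $u^4_j$, put
\[
\Box F=\sum_ju^1_{j+2}\frac{\partial F}{\partial u^4_j}-\sum_{j,l}u^2_{j+1}u^3_{l+1}\frac{\partial^2F}{\partial u^4_j\partial u^4_l}.
\]
This operator commutes with $\partial_x$. Expanding the Eisenstein series and integrating by parts, we obtain
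\begin{equation}\label{eq:H}
H:=\overline G_{4,0}=\int\Big(\frac{(u^1)^2}2+\cxi\hbar\,\Box W\Big)dx,\qquad W=\sum_{m\geq1}\log\big(1-q^me^{m\cS_{m\varepsilon}u^4}\big).
\end{equation}
At $q=0$ the operator $\frac1\hbar[\,\cdot\,,H]$ is the derivation $\delta=\sum_ju^1_{j+1}\,\partial/\partial u^4_j$.

The Hamiltonian $\overline G_{1,1}|_{q=0}$ is at most linear in $u^4$. Hence, at $q=0$, the operator $\frac1\hbar[\,\cdot\,,\overline G_{1,1}]$ acts on differential polynomials in $u^1$ as a derivation, namely the ILW flow
\begin{equation}\label{eq:ILW}
\partial_tu^1=\partial_x\Big(\frac{(u^1)^2}2+\frac1\kappa\Big(\frac{\varepsilon\partial_x}2\coth\frac{\varepsilon\partial_x}2-1\Big)u^1\Big).
\end{equation}

\subsection{Reduction to one generating series}
Let $\mathsf I_2,\mathsf I_3$ be the odd derivations that commute with $\partial_x$ and send $(u^1,u^2,u^3,u^4)$ to $(u^2,0,u^4,0)$ and $(u^3,-u^4,0,0)$, respectively.

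\begin{lemma}\label{lem:susy}
We have $G_{2,d}=\mathsf I_3G_{4,d}$, $G_{3,d}=-\mathsf I_2G_{4,d}$ and $G_{1,d}=\mathsf I_2\mathsf I_3G_{4,d}$.
\end{lemma}

\begin{proof}
For $i=2,3$, let $\iota_i=\partial/\partial e_i$ act on the exterior algebra $H^*(E)$, and on its tensor powers by the graded Leibniz rule. The curve $E$ acts by translations on its spaces of stable maps. The map to $\overline M_{g,n}$ is invariant, and the virtual class is pulled back from the quotient \cite[Section 5.4]{OkP}, \cite[Section 3.2]{Jan}. Therefore $c_{g,n}\circ\iota_i=0$. By \eqref{eq:density} this means
\[
G_{\iota_ie_\alpha,d}+(-1)^{\deg e_\alpha}\,\mathsf I_iG_{\alpha,d}=0,
\]
where $G$ is extended linearly in its first index. Now take $\alpha=4$ and $\alpha=2$. The case $d=-1$ is immediate.
\end{proof}

It remains to find
\[
G(z)=1+\sum_{d\geq-1}z^{d+2}G_{4,d}.
\]
Let $\widehat{\mathcal A}$ be the ring of series $\sum_{n\geq0}q^ne^{nu^4}F_n$, where $F_n$ is a Laurent series in $\varepsilon$ whose coefficients are polynomials in $\hbar^{\pm1}$ and the variables $u^\alpha_j$ other than $u^4_0$.

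\begin{lemma}\label{lem:unique}
For $k\geq1$, the series $G(k\kappa)$ lies in $\widehat{\mathcal A}$ and solves
\begin{equation}\label{eq:qde}
\partial_xD_qZ=\frac{k\kappa}\hbar[Z,H].
\end{equation}
A solution $Z\in\widehat{\mathcal A}$ of \eqref{eq:qde} is determined by $Z|_{q=0}$.
\end{lemma}

\begin{proof}
Since $e_4\cup e_4=0$, the divisor equation gives $\partial G_{4,d}/\partial u^4=D_qG_{4,d}$. Together with the weight condition and Proposition~\ref{prop:rec}, this proves the first claim. Suppose that a nonzero solution has lowest term $q^ne^{nu^4}F_n$ with $n>0$. Then $n\partial_x(e^{nu^4}F_n)=k\kappa\,\delta(e^{nu^4}F_n)$. As $\kappa=O(\varepsilon^2)$, the lowest $\varepsilon$-coefficient of $e^{nu^4}F_n$ is killed by $\partial_x$, which is impossible.
\end{proof}

\section{A quasimodular current}

In this section we solve \eqref{eq:qde} for $k=1$.

\subsection{Wick's formula}
Introduce the fields
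\[
f=\cS u^4,\qquad B=\kappa\,\cS u^1,\qquad\theta=\cS u^2,\qquad\bar\theta=\kappa\,\cS u^3 .
\]
The contractions in $B(y)\star f(y')$, $f(y)\star B(y')$, $\bar\theta(y)\star\theta(y')$ and $-\theta(y)\star\bar\theta(y')$ all equal $L(y-y')$, where
\[
L(y)=\sum_{a>0}\frac{4\sin^2(a\varepsilon/2)}ae^{\cxi ay}=\log\frac{\sin\frac{y+\varepsilon}2\,\sin\frac{y-\varepsilon}2}{\sin^2\frac y2}.
\]
The other contractions vanish.

Call an expression \emph{elementary} if it is a power series in $q$ whose coefficients are polynomials in $e^f$, $e^B$ and the derivatives of the four fields at finitely many points. Since $e^L$ and $L'$ are rational in $e^{\cxi y}$, a $\star$-product of elementary expressions is elementary, with trigonometric rational coefficients. For even factors, the two orders of multiplication give expansions of the same rational function on the two sides of the real axis. Hence, for $F$ located at $x$,
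\begin{equation}\label{eq:res}
[F,\overline h]=\cxi\sum_{l\in\mathbb Z}\Res_{y=x+l\varepsilon}F\star h(y).
\end{equation}
At a fixed order in $q$, all identities between elementary expressions below have finitely many terms, meromorphic in $\varepsilon$. We may therefore prove them for small real $\varepsilon\notin\pi\mathbb Q$, with $f$ and $B$ arbitrary polynomials in $y$, and expand in $\varepsilon$ afterwards.

If $F$ depends on $f$ alone, write $dF$ and $d^2F$ for its first and second variations. Then
\[
\kappa\Box F=\la dF,B''\ra-d^2F(\theta',\bar\theta').
\]
The next lemma is an instance of the usual cancellation between bosonic and fermionic loops.

\begin{lemma}\label{lem:wick}
Let $F_1,\dots,F_k=O(q)$ be elementary expressions in $f$, located at disjoint sets of points. Let $x_i$ belong to the $i$-th set and let $n_i\in\{0,1\}$. The $\star$-product of the expressions $\exp(n_iB(x_i)+\kappa\Box F_i)$ equals $\exp\big(\sum_in_iB(x_i)+\kappa\Box F\big)$, where
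\begin{equation}\label{eq:crit}
F=\sum_iF_i\Big[f+\sum_{j\neq i}L*\nu_j\Big]-\sum_{i<j}\la\rho_i,L''*\rho_j\ra,\qquad\la\nu_j,\xi\ra=n_j\xi(x_j)+\la\rho_j,\xi''\ra,
\end{equation}
is evaluated at the critical point $\rho_i=dF_i\big[f+\sum_{j\neq i}L*\nu_j\big]$.
\end{lemma}

\begin{proof}
A factor $e^{B(x_j)}$ shifts $f$ by $L(\cdot-x_j)$ in the other factors, so we may assume that all $n_i$ vanish. Let $f^I$ run over the derivatives of $f$ at the given points. Let $\beta^I,\theta^I,\bar\theta^I$ be the same derivatives of $B'',\theta',\bar\theta'$. The $\star$-product is obtained by applying $e^{\mathsf C}$ to the ordinary product. Here $\mathsf C$ is the second order operator with
\[
\mathsf C(\beta^If^J)=\mathsf C(\theta^I\bar\theta^J)=L^{IJ},
\]
and the symmetric matrix $L^{IJ}$ consists of the derivatives of $L''$ between points of different factors.

For any $F$, put $\Sigma=\kappa\Box F=\beta^IF_I-\theta^I\bar\theta^JF_{IJ}$, where subscripts denote partial derivatives and repeated indices are summed. The two terms of $\mathsf C\Sigma$ cancel. Hence
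\[
e^{-\Sigma}\,\mathsf Ce^\Sigma=L^{IJ}F_I\Sigma_J-\theta^MF_{MI}L^{IJ}F_{JN}\bar\theta^N=\kappa\Box\big(\tfrac12L^{IJ}F_IF_J\big).
\]
It follows that $e^{t\mathsf C}e^{\kappa\Box F(0)}=e^{\kappa\Box F(t)}$ if $\partial_tF=\frac12L^{IJ}F_IF_J$. This Hamilton--Jacobi equation, with $F(0)=\sum_iF_i$, is solved by \eqref{eq:crit} with $L$ replaced by $tL$.
\end{proof}

\subsection{A Riemann--Hilbert problem}
Let $\cO\subset\mathcal K$ be the rings of power series in $q$ whose coefficients are holomorphic, respectively meromorphic, germs at $y=x$. Write $[\,\cdot\,]_-$ and $\Res$ for the principal part and the residue at $y=x$. Put $\gamma=4\sin^2(\varepsilon/2)$. We have $L(y)=-2\log y+K(y)$, where $K$ is even and holomorphic near $0$, and $e^{K(0)}=-\gamma$.

Consider $Y=y-x+Y_-$, where $Y_-\in q\mathcal K$ is a principal part. Define distributions $\nu$ and $\rho$ supported at $x$ by
\[
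\la\nu,\xi\ra=\Res\big(\xi\,Y'/Y\big)=\xi(x)+\la\rho,\xi''\ra,
\]
so that $Y=\exp\la\nu,\log(y-\cdot)\ra$. Put
\[
T=q\,e^{f+L*\nu}=R/Y^2,\qquad R=q\,e^{f+K*\nu}\in q\cO^\times .
\]
We impose the condition
\begin{equation}\label{eq:RH}
X:=Y(1+T)=Y+R/Y\in\cO .
\end{equation}
It says that $Y_-=-[R/Y]_-$, which has a unique solution, order by order in $q$. Define
\begin{equation}\label{eq:J}
\cF=D_q^{-1}\la\rho,1\ra=-\gamma\,qe^f+O(q^2),\qquad\cJ(x)=\exp\big(B(x)+\kappa\Box\cF\big).
\end{equation}
The coefficient of $q^n$ in $\cF$ is $e^{nf(x)}$ times a polynomial in $\gamma^{\pm1},f'(x),f''(x),\dots$. In particular $\cJ\in\widehat{\mathcal A}$.

Let $\partial_\xi$ denote the variation of $f$ in the direction $\xi$. Note that $D_q$ is the variation with $\xi=1$. Define distributions $\mu_\xi,\mu_x,\mu_q$ by
\[
\partial_\xi\la\nu,\zeta\ra=\la\mu_\xi,\zeta'\ra,\qquad\partial_x\la\nu,\zeta\ra=\la\mu_x,\zeta'\ra,\qquad D_q\la\nu,\zeta\ra=\la\mu_q,\zeta'\ra .
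\]
The series $Y^2(1-T)^2=X^2-4R$ lies in $\cO$ and equals $(y-x)^2$ modulo $q$. By Weierstrass preparation,
\begin{equation}\label{eq:sigma}
Y(1-T)\in\sigma\cdot(1+q\cO),\qquad\sigma=\sqrt{(y-v)^2-r}=y-x+O(q),
\end{equation}
for unique $v=x+O(q)$ and $r=-4\gamma\,qe^{f(x)}+O(q^2)$.

\begin{lemma}\label{lem:RH}
The solution of \eqref{eq:RH} has the following properties.
\begin{enumerate}
\item[i.] The distributions $\mu_\xi,\mu_x,\mu_q$ depend on $(f,x,q)$ only through $(v,r)$.
\item[ii.] We have $d\cF=\rho$, and hence $d^2\cF(\xi,\zeta')=\la\mu_\xi,\zeta\ra$.
\item[iii.] We have $\partial_xD_q\cF=v-x=-\Res\log(1-T)$.
\item[iv.] We have $\la\mu_\xi,\xi\ra=\la\mu_x,\xi\ra\la\mu_q,\xi\ra$.
\item[v.] On functions of $(v,r)$ we have $\partial_\xi=\la\mu_q,\xi\ra\,\partial_x+\la\mu_x,\xi\ra\,D_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a variation $\dot f=\xi$, $\dot x=c$. Then $\mathsf m=-\dot Y/Y$ is a principal part with residue $c$, and $\la\dot\nu,\zeta\ra=\la\mu,\zeta'\ra$ with $\la\mu,\zeta\ra=\Res(\mathsf m\zeta)$. Put $\chi=\dot T/T$. Differentiating \eqref{eq:RH} gives $2\dot X=X\dot R/R-Y(1-T)\chi$. Therefore
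\begin{equation}\label{eq:lin}
\chi=\xi+2\mathsf m-K'*\mu\in\sigma^{-1}\cO,\qquad\Res\mathsf m=c.
\end{equation}
We write $\chi_\xi,\chi_x,\chi_q$ for the functions $\chi$ attached to $\partial_\xi,\partial_x,D_q$.

(i) Since $\sigma\equiv y-x$ modulo $q$, the conditions \eqref{eq:lin} determine $\mathsf m$ order by order. The same recursion solves them at the point $v$ as a power series in $r$. The solution thus depends only on $\xi,c,v,r$.

(ii) Take two variations $\xi=\Xi'$ and $\tilde\xi=\tilde\Xi'$ with $c=0$, and let $\mathsf M$ be the principal part with $\mathsf M'=\mathsf m$. We have
\[
\sigma^{-1}\cO=\partial_y(\sigma\cO)\oplus\mathbb C[\![q]\!]\,\sigma^{-1},
\]
as one checks modulo $q$. Since $\Res\chi=0$ and $\Res\sigma^{-1}=1$, the primitive $\Xi+2\mathsf M-K*\mu$ of $\chi$ lies in $\sigma\cO$ up to a constant. Its product with $\tilde\chi$ therefore has no residue. Computing this residue, and using that $K$ is even, we get
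\[
0=\la\tilde\mu,\Xi-K*\mu\ra-\la\mu,\tilde\Xi-K*\tilde\mu\ra=\la\tilde\mu,\Xi\ra-\la\mu,\tilde\Xi\ra=\partial_{\tilde\xi}\la\rho,\xi\ra-\partial_\xi\la\rho,\tilde\xi\ra .
\]
For $\tilde\xi=1$ this reads $D_q\la\rho,\xi\ra=D_q\partial_\xi\cF$, which proves (ii).

(iii) For $\xi=0$, the conditions \eqref{eq:lin} are preserved when $\mu$ is reflected about $v$. So $\mu_x$ is symmetric about $v$. It has mass $1$, and hence $\la\mu_x,y\ra=v$. Differentiating $D_q\cF=\frac12(\la\nu,y^2\ra-x^2)$ gives the first equality. By \eqref{eq:sigma} we have $\Res\log(1-T)=\Res\log(\sigma/Y)=x-v$, which is the second.

(iv) Since $K'$ is odd, any two variations satisfy
\begin{equation}\label{eq:pair}
\Res(\chi\tilde\chi)=2\la\mu,\tilde\xi\ra+2\la\tilde\mu,\xi\ra .
\end{equation}
The residue pairing descends to $\sigma^{-1}\cO/\sigma\cO$, a free $\mathbb C[\![q]\!]$-module of rank two. The elements $\chi_x\equiv2/(y-x)$ and $\chi_q\equiv1$ (modulo $q$) form a basis. By \eqref{eq:pair}, both are isotropic and $\Res(\chi_x\chi_q)=2$. Pairing $\chi_\xi$ with them gives
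\begin{equation}\label{eq:decomp}
\chi_\xi\equiv\la\mu_q,\xi\ra\,\chi_x+\la\mu_x,\xi\ra\,\chi_q\pmod{\sigma\cO}.
\end{equation}
Now (iv) follows by computing $\Res\chi_\xi^2$ from \eqref{eq:pair} and from \eqref{eq:decomp}.

(v) By \eqref{eq:decomp}, it suffices to show that a variation with $\chi\in\sigma\cO$ fixes $v$ and $r$. For such a variation, the logarithmic derivative of $(X^2-4R)/R=T-2+T^{-1}$ is $-X\chi/(Y(1-T))$, which lies in $\cO$. So the variation of $\sigma^2$ is divisible by $\sigma^2$ in $\cO$. It is a polynomial of degree at most one in $y$, and hence it vanishes.
\end{proof}

\subsection{Equation of motion}

\begin{prop}\label{prop:eom}
The current satisfies $\partial_xD_q\cJ=\frac\kappa\hbar[\cJ,H]$.
\end{prop}

\begin{proof}
Write $\cJ=e^\Sigma$. By Lemma~\ref{lem:RH}(ii), $\Sigma=\la\nu,B\ra-d^2\cF(\theta',\bar\theta')$. In view of \eqref{eq:H}, it is enough to prove
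\begin{equation}\label{eq:two}
\kappa\,\delta\Sigma=\partial_x\Sigma\cdot D_q\Sigma,\qquad\cxi\Big[\cJ,\int\kappa\Box W\,dx\Big]=\cJ\cdot\partial_xD_q\Sigma .
\end{equation}

The derivation $\kappa\delta$ is the variation $\partial_\xi$ with $\xi=B'$. Let $Z$ be the difference of the two sides of the first identity. Its part quadratic in $B$ vanishes by Lemma~\ref{lem:RH}(iv). Its part linear in $B$ vanishes by (v), which applies to $d^2\cF$ by (i) and (ii). So $Z$ is independent of $B$ and quadratic in $\bar\theta$.

Let $\mathsf d$ be the odd derivation commuting with $\partial_x$ such that $\mathsf df=\theta'$, $\mathsf d\bar\theta=-B'$ and $\mathsf dB=\mathsf d\theta=0$. It squares to zero and commutes with $D_q$ and $\delta$. It kills $\Sigma=B-\mathsf d\la\rho,\bar\theta'\ra$, and so $\mathsf dZ=0$. The part of this equation linear in $B$ says that $\partial Z/\partial\bar\theta^{(j)}=0$ for all $j$. Hence $Z=0$.

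For the second identity, note that up to total derivatives
\[
W(y)=\sum_{m\geq1}\log\Big(1-\prod_{l=0}^{m-1}qe^{f(y+l\varepsilon)}\Big).
\]
Lemma~\ref{lem:wick}, taken to first order in $F_2=W(y)$, gives $\cJ\star\kappa\Box W(y)=\cJ\cdot\kappa\Box\big(W[f+L*\nu](y)\big)$. Put $T_{[i,j]}=\prod_{l=i}^jT(y+l\varepsilon)$. By \eqref{eq:res}, the left-hand side of the second identity is
\begin{equation}\label{eq:sumres}
-\cJ\cdot\kappa\Box\sum_{i\leq j}\Res\log(1-T_{[i,j]}).
\end{equation}
Near $y=x$ we have $T(y)=R/Y^2$, $T(y\pm\varepsilon)\in Y\cO$, and $T(y+l\varepsilon)\in\cO$ for $|l|\geq2$. So $T_{[i,j]}\in\cO$ unless $i\in\{0,1\}$ or $j\in\{-1,0\}$. For $j\geq1$ write $T_{[1,j]}=AY$ with $A\in q\cO$. Then
\[
(1-T_{[0,j]})(1-T_{[1,j]})=1-AX+A^2R\in1+q\cO,
\]
so the intervals $[0,j]$ and $[1,j]$ cancel in \eqref{eq:sumres}. The same holds for $[i,0]$ and $[i,-1]$ when $i\leq-1$. Only $[0,0]$ remains. By Lemma~\ref{lem:RH}(iii) it contributes $\cJ\cdot\kappa\Box\,\partial_xD_q\cF=\cJ\cdot\partial_xD_q\Sigma$.
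\end{proof}

\subsection{Closed form of the current}
Let
\[
\Theta(y)=(e^{y/2}-e^{-y/2})\prod_{m\geq1}\frac{(1-q^me^y)(1-q^me^{-y})}{(1-q^m)^2},\qquad
\varphi_a=-\varphi_{-a}=\Res_{y=0}\Big(\frac{\Theta(y+\cxi\varepsilon)}{\Theta(y)}\Big)^a\quad(a\geq0).
\]
By \cite[Theorem 1.1]{IOP}, $\varphi_a$ is the unique power series solution of
\begin{equation}\label{eq:KZ}
D_q^2\varphi_a=a^2\,\frac{D_q^2\Theta(\cxi\varepsilon)}{\Theta(\cxi\varepsilon)}\,\varphi_a,\qquad\varphi_a|_{q=0}=2\cxi\sin(a\varepsilon/2).
\end{equation}
Its $\varepsilon$-coefficients are odd polynomials in $a$ with quasimodular coefficients \cite[Section 3.3]{IOP}. So there is an operator
\[
\cP_q=1-\varepsilon^2\mathsf G_2(q)\,\partial_x^2+\cdots\in\mathbb Q[\mathsf G_2,\mathsf G_4,\mathsf G_6][\partial_x^2][\![\varepsilon^2]\!],\qquad\cP_q\,e^{\cxi ax}=\frac{\varphi_a}{\cxi a\varepsilon}\,e^{\cxi ax}.
\]
By \eqref{eq:KZ}, $\cP_0=\cS$ and $D_q\cP_q$ is divisible by $\partial_x^2$.

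\begin{prop}\label{prop:closed}
Let $Q=qe^{u^4}+O(\varepsilon^2)$ and $v=x+O(\varepsilon^2)$ be the unique solution of
\begin{equation}\label{eq:hodo}
\log(Q/q)=(\cP_Q\,u^4)(v),\qquad v-x=\big(\partial_x^{-1}(D_Q\cP_Q)\,u^4\big)(v),
\end{equation}
where the operators act on $u^4$ with $Q$ held constant, and the values at $v$ are Taylor expanded at $x$. Then $\cJ=e^{\kappa w}$, where $w$ is the differential polynomial without constant term such that
\[
\partial_x^2w=\Box\log(Q/q).
\]
\end{prop}

Iterating \eqref{eq:hodo} expresses $w$ through quasimodular forms evaluated at $qe^{u^4}$. For example,
\[
w=u^1-\varepsilon^2\Big(\mathsf G_2(qe^{u^4})\,u^1_{xx}-(D_q\mathsf G_2)(qe^{u^4})\,u^2_xu^3_x\Big)+O(\varepsilon^4).
\]

\begin{proof}
Let $v,r$ be as in \eqref{eq:sigma}. For $f=0$ the problem \eqref{eq:RH} is translation invariant and symmetric about $x$. In that case $v=x$, $r=r_0(q)=-4\gamma q+\cdots$, and $\la\nu,\zeta\ra=(P_q(\partial)\zeta)(x)$ for some $P_q\in1+q\,\partial^2\,\mathbb C[\partial^2][\![q]\!]$. For general $f$, define $Q$ by $r=r_0(Q)$. By Lemma~\ref{lem:RH}(i), we can read off $\mu_x$ and $\mu_q$ from the case $f=0$:
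\[
\la\mu_x,\zeta\ra=(P_Q\zeta)(v),\qquad\la\mu_q,\zeta\ra=\big(\partial^{-1}(D_QP_Q)\zeta\big)(v).
\]
Replace $f$ by $tf$. By Lemma~\ref{lem:RH}(v), the pair $(v,Q)$ is killed by $\partial_t-\la\mu_q,f\ra\partial_x-\la\mu_x,f\ra D_q$, and it equals $(x,q)$ at $t=0$. The coefficients of this system are functions of $(v,Q)$. The method of characteristics gives its unique solution, which at $t=1$ reads
\begin{equation}\label{eq:hodo2}
\log(Q/q)=(P_Qf)(v),\qquad v-x=\big(\partial^{-1}(D_QP_Q)f\big)(v).
\end{equation}

These equations say that $(v,Q)$ is a critical point of $(\partial^{-1}P_Qf)(v)-(v-x)\log(Q/q)$. The derivatives $\partial_x$ and $D_q$ of the critical value are $\log(Q/q)$ and $v-x$. Using Lemma~\ref{lem:RH}(iii) we get $D_q\log(Q/q)=\partial_x(v-x)=D_q\partial_x^2\cF$. Hence $\log(Q/q)=f+\partial_x^2\cF$, and $w=\cS u^1+\Box\cF$ satisfies $\partial_x^2w=\Box\log(Q/q)$.

It remains to show that $P_q\cS=\cP_q$. By Lemma~\ref{lem:RH}(ii), $D_q\,d^2\cF(\xi,\zeta')=\partial_\xi\la\mu_q,\zeta\ra$. At $f=0$ and $x=0$, part (v) then gives
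\[
D_q\,d^2\cF(e^{ay},e^{by})=\frac{D_qP_q(a)\,D_qP_q(b)}{ab}+P_q(a)\,\frac{D_q^2P_q(b)}{b^2}.
\]
This is symmetric in $a$ and $b$. Therefore $D_q^2P_q(b)/(b^2P_q(b))$ does not depend on $b$.

To find this ratio, take the coefficient of the monomial $p^1_1$ in Proposition~\ref{prop:eom}. The monomials of $H$ have total momentum zero. In either order of multiplication, all their modes of one sign remain uncontracted. So only the monomials $p^1_1p^\alpha_{-1}$ of $H$ can contribute, paired with the linear terms of $\cJ$. The linear part of $\cJ$ is $\kappa P_q\cS u^1$, so only $\alpha=4$ matters, and \eqref{eq:H} gives
\[
D_q\log P_q(\cxi)=\sum_{m\geq1}\frac{4\sin^2(m\varepsilon/2)\,q^m}{(1-q^m)^2}=D_q\log\Theta(\cxi\varepsilon).
\]
Thus $2\cxi\sin(a\varepsilon/2)P_q(\cxi a)$ solves \eqref{eq:KZ}. Hence $P_q\cS=\cP_q$, and \eqref{eq:hodo2} is \eqref{eq:hodo}.
\end{proof}

\section{Closed formula for the hierarchy}

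\subsection{Products of currents}
Give each factor its own degree parameter $q_i$, and put
\[
\Pi=\cJ(x_1;q_1)\star\cdots\star\cJ(x_k;q_k).
\]
Lemma~\ref{lem:wick} writes $\Pi$ as a single normally ordered exponential. A priori its coefficients have poles where $x_i-x_j\in\{0,\pm\varepsilon\}$ modulo $2\pi$.

\begin{lemma}\label{lem:fusion}
The product $\Pi$ has no pole along $x_i-x_j=\pm\varepsilon$, and $D_{q_i}\Pi=D_{q_j}\Pi$ on these hyperplanes.
\end{lemma}

\begin{proof}
Contractions with the other factors are regular at a general point of such a hyperplane. So we may take $k=2$, $x_1=x$ and $x_2=x'+\varepsilon$, with $x,x'$ in a small disc $\mathbb D$.

By Lemmas~\ref{lem:wick} and \ref{lem:RH}(ii), $\Pi=\exp(B(x_1)+B(x_2)+\kappa\Box F)$ with $D_{q_i}F=\la\rho_i,1\ra$. Here $\nu_1$ and $\rho_1$ come from the solution $Y_1$ of \eqref{eq:RH} at $(x_1,q_1)$, with $f$ replaced by $f+L*\nu_2$. The same holds with the indices exchanged. Let $Y_2(y)$ be the second solution evaluated at $y+\varepsilon$.

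The function $e^L$ has a double pole at $0$ and simple zeros at $\pm\varepsilon$. So for $x\neq x'$ the two conditions \eqref{eq:RH} say that
\[
Y_1+q_1E_1Y_2/Y_1\ \text{ is regular at }x,\qquad Y_2+q_2E_2Y_1/Y_2\ \text{ is regular at }x'.
\]
Here $E_1,E_2$ are holomorphic units on $\mathbb D$. Their logarithms are $f(y)$, respectively $f(y+\varepsilon)$, plus integrals over $\partial\mathbb D$ of $d\log Y_1$ and $d\log Y_2$ against holomorphic kernels that do not depend on $x,x'$. The expression
\[
\Big(Y_1+q_1E_1\frac{Y_2}{Y_1}\Big)+\frac{q_1q_2E_1E_2}{Y_2}=Y_1+\frac{q_1E_1}{Y_1}\Big(Y_2+q_2E_2\frac{Y_1}{Y_2}\Big)
\]
is then regular at both points, and likewise with the indices exchanged. Therefore
\begin{equation}\label{eq:A2}
Y_1=y-x-\Big[q_1E_1\frac{Y_2}{Y_1}+\frac{q_1q_2E_1E_2}{Y_2}\Big]_-,\qquad
Y_2=y-x'-\Big[q_2E_2\frac{Y_1}{Y_2}+\frac{q_1q_2E_1E_2}{Y_1}\Big]_-,
\end{equation}
where $[\,\cdot\,]_-$ is now the sum of the principal parts at $x$ and $x'$.

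This sum is a Cauchy integral over a circle enclosing both points. By induction on the degree in $q_1,q_2$, the coefficients of $Y_1,Y_2$ extend holomorphically to $x=x'$, for $y\neq x$. So do the $\la\rho_i,1\ra$, and hence so does $F$.

At $x=x'$, suppose that $Y_1=Y_2$ up to degree $n$. Then the first terms in the brackets of \eqref{eq:A2} are regular up to degree $n+1$, and the second terms agree up to that degree. By induction $Y_1=Y_2$, so $D_{q_1}F=D_{q_2}F$. Finally, the jets of $f$ at $x_1$ and $x_2$ are arbitrary, so both conclusions hold for each coefficient of $F$, and hence of $\Pi$.
\end{proof}

\subsection{Cluster integrals}
Identify $V_k=\mathbb R^k/\mathbb R(1,\dots,1)$ with the hyperplane $\sum s_i=0$, and give it the measure $ds=\prod_{i<k}d(s_i-s_k)$. Let $\partial_i$ be the vector field on $V_k$ induced by $\partial/\partial s_i$, so that $\sum_i\partial_i=0$. Let $\mathcal R_k$ be the ring of rational functions on $V_k$ with poles only along the hyperplanes $s_i=s_j$. We want to average such functions over the simplex
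\[
\Delta_k=\{s\in V_k:\ s_i-s_{i+1}\leq1\text{ for all }i\in\mathbb Z/k\},
\]
which has volume $k^{k-1}/(k-1)!$ and meets the poles.

Let $\pi=(I_1,\dots,I_l)$ be an ordered partition of $\{1,\dots,k\}$ into $l=l(\pi)$ nonempty blocks. Let $\mathbf 1_\pi$ be the indicator function of the set where $|s_i-s_j|>1$ for all $i\neq j$ in the same block. Define $\tau^\pi\in\mathbb R^k$ by $\tau^\pi_i=n$ for $i\in I_n$. For $\Phi\in\mathcal R_k$ put
\begin{equation}\label{eq:bracket}
\mathcal U(\Phi)=\sum_\pi\frac{(-1)^{l(\pi)-1}}{l(\pi)}\lim_{t\to0^+}\mathbf 1_\pi(s)\,\Phi(s+\cxi t\tau^\pi),\qquad
\la\Phi\ra_k=\frac1{(-k)^{k-1}}\int_{V_k}\mathcal U(\Phi)\,ds .
\end{equation}
The limits exist as distributions. Indeed, as a function of the positions of the blocks, $\Phi$ is holomorphic with polynomial growth in a tube over a convex cone, locally uniformly in the differences within the blocks. So \cite[Theorem 3.1.15]{Hor} applies. It also shows that the limit does not depend on the direction chosen in the cone.

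For $k=1$ the bracket does nothing. For $k=2$ it is half the Hadamard finite part of the integral over $|s_1-s_2|\leq1$.

\begin{lemma}\label{lem:cluster}
The distribution $\mathcal U(\Phi)$ has compact support, so $\la\Phi\ra_k$ is well defined. Moreover:
\begin{enumerate}
\item[i.] If $\Phi$ is a symmetric polynomial, then $\la\Phi\ra_k$ is its average over $\Delta_k$.
\item[ii.] If $\Phi_1,\dots,\Phi_k\in\mathcal R_k$ and $\Phi_i=\Phi_j$ along $s_i-s_j=\pm1$ for all $i\neq j$, then $\la\sum_i\partial_i\Phi_i\ra_k=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near any point outside a compact set, there is a splitting $\{1,\dots,k\}=A\sqcup A'$ into nonempty sets with $|s_i-s_j|>1$ for $i\in A$ and $j\in A'$. Near this point $\Phi$ has no poles between $A$ and $A'$. So the limit attached to $\pi$ depends only on the ordered partitions that $\pi$ induces on $A$ and on $A'$. If these have $m$ and $n$ blocks, the total coefficient of this limit is
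\[
\Coeff_{a^mb^n}\sum_{l\geq1}\frac{(-1)^{l-1}}l(a+b+ab)^l=\Coeff_{a^mb^n}\log\big((1+a)(1+b)\big)=0 .
\]
This proves the first claim.

(i) Let $M_{ij}$ be the indicator function of $s_i-s_j\leq1$. If the $s_i$ are in decreasing order, the $i$-th row of $M$ consists of $n_i\geq i$ ones followed by zeros, where $n_i$ is nondecreasing. Hence $\det M$ is $1$ if all $|s_i-s_j|>1$, and $0$ otherwise. So $\mathbf 1_\pi$ is the product of the principal minors of $M$ indexed by the blocks.

The sum over $\pi$ in \eqref{eq:bracket} takes the logarithm of the generating series of these minors. It therefore keeps only the permutations consisting of one cycle:
\[
\mathcal U(\Phi)=(-1)^{k-1}\,\Phi\sum_{k\text{-cycles }c}\ \prod_iM_{i,c(i)}.
\]
Each of the $(k-1)!$ products is the indicator function of a permuted copy of $\Delta_k$. This proves (i).

(ii) For $t>0$, differentiating $\mathbf 1_\pi$ in $\sum_i\partial_i\big(\mathbf 1_\pi\,\Phi_i(s+\cxi t\tau^\pi)\big)$ produces terms on the walls $s_i-s_j=\pm1$, with $i,j$ in the same block. These terms are proportional to $(\Phi_i-\Phi_j)(s+\cxi t\tau^\pi)$, which vanishes because $\tau_i^\pi=\tau_j^\pi$. Hence $\mathcal U(\sum_i\partial_i\Phi_i)=\sum_i\partial_i\,\mathcal U(\Phi_i)$, and this has integral zero.
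\end{proof}

Now set $q_i=q$ and $x_i=x+\varepsilon s_i$ in $\Pi$, so that
\begin{equation}\label{eq:chain}
\partial_{x_i}=\tfrac1k\,\partial_x+\tfrac1\varepsilon\,\partial_i .
\end{equation}
By Lemma~\ref{lem:fusion}, at each order in $q$ a power of $\prod_{i<j}\sin^2\frac{x_i-x_j}2$ clears the poles of $\Pi$ in the variables $x_i$. The Laurent expansion of $\Pi$ in $\varepsilon$ therefore has coefficients in $\mathcal R_k$. Applying the bracket to each coefficient, we define
\begin{equation}\label{eq:Ck}
\cC_k=\big\la\,\cJ(x+\varepsilon s_1)\star\cdots\star\cJ(x+\varepsilon s_k)\,\big\ra_k\in\widehat{\mathcal A},\qquad\cC_0=1 .
\end{equation}

\subsection{The trigonometric limit}

\begin{lemma}\label{lem:q0}
At $q=0$ we have $\cC_k=G(k\kappa)$.
\end{lemma}

\begin{proof}
Throughout the proof $q=0$. Then $c_{g,n}(\bigotimes_ie_{\alpha_i})=(-1)^g\lambda_g\int_E\prod_ie_{\alpha_i}$, so $G(k\kappa)$ depends only on $u^1$. Its constant term is $1$, because $\mathrm{DR}_g(0)\lambda_g=\pm\lambda_g^2=0$ for $g\geq1$. Since $D\kappa=0$, Proposition~\ref{prop:rec} shows that $G(k\kappa)$ solves
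\begin{equation}\label{eq:ILWrec}
\partial_x(D-1)Z=k\kappa\,\partial_tZ,
\end{equation}
with $\partial_t$ as in \eqref{eq:ILW}.

Also $\Pi=\prod_ie^{B(x_i)}$, and by Lemma~\ref{lem:cluster}(i), $\cC_k$ is the average of $\Pi$ over $\Delta_k$. Both $\cC_k$ and $G(k\kappa)$ are equal to $1+k\kappa u^1$ plus terms of $D$-degree at least $2$ that vanish at $u^1=0$. The operator $\kappa\partial_t$ raises the $D$-degree, so \eqref{eq:ILWrec} has at most one such solution. It remains to check \eqref{eq:ILWrec} for $\int_{\Delta_k}\Pi\,ds$.

Put $A=DB=\kappa\cosh(\varepsilon\partial_x/2)u^1$. Equation \eqref{eq:ILW} gives $\kappa\partial_tB=AB_x+A_x-B_x$, that is, $\kappa\partial_te^B=\partial_x((A-1)e^B)$. Moreover $D\Pi=\sum_i(A(x_i)+s_i\partial_i)\Pi$. Using \eqref{eq:chain} and $\sum_i\partial_is_i=k-1$, we find
\[
k\kappa\,\partial_t\Pi-\partial_x(D-1)\Pi=\sum_i\partial_i\Phi_i,\qquad\Phi_i=\frac k\varepsilon A(x_i)\,\Pi-s_i\,\partial_x\Pi .
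\]
For $k=1$ this is zero. Let $k\geq2$. On the face $s_i-s_{i+1}=1$ we have $A(x_i)-A(x_{i+1})=\frac\varepsilon2(B'(x_i)+B'(x_{i+1}))$, and hence
\[
\Phi_i-\Phi_{i+1}=\frac k{2\varepsilon}(\partial_i+\partial_{i+1})\Pi .
\]
Let $\ell_i$, for $i\in\mathbb Z/k$, denote integration over this face, normalized so that $\int_{\Delta_k}\partial_i=\ell_i-\ell_{i-1}$. Then
\[
\int_{\Delta_k}\sum_i\partial_i\Phi_i=\sum_i\ell_i(\Phi_i-\Phi_{i+1})=\frac k{2\varepsilon}\sum_i(\ell_i+\ell_{i-1})(\partial_i\Pi).
\]
Substituting $\ell_i=\ell_0+\int_{\Delta_k}(\partial_1+\dots+\partial_i)$, the last sum becomes
\[
2\ell_0\Big(\sum_i\partial_i\Pi\Big)+\int_{\Delta_k}\Big(\sum_i\partial_i\Big)^2\Pi=0 .\qedhere
\]
\end{proof}

\subsection{All Hamiltonian densities}

\begin{theorem}\label{thm:main}
Let $\cJ=e^{\kappa w}$ be the current of Proposition~\ref{prop:closed}, and let $\cC_k$ be its cluster integrals \eqref{eq:Ck}. The densities of the quantum double ramification hierarchy of the elliptic curve satisfy
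\[
1+\sum_{d\geq-1}(k\kappa)^{d+2}\,G_{4,d}=\cC_k\qquad\text{for all }k\geq0 .
\]
For every $d\geq-1$ they are given by
\begin{gather}
G_{4,d}=\kappa^{-d-2}\sum_{n\geq d+2}\Big(\Coeff_{t^{d+2}}\binom tn\Big)\sum_{k=0}^n(-1)^{n-k}\binom nk\,\cC_k,\label{eq:newton}\\
G_{1,d}=\mathsf I_2\mathsf I_3G_{4,d},\qquad G_{2,d}=\mathsf I_3G_{4,d},\qquad G_{3,d}=-\mathsf I_2G_{4,d}.\notag
\end{gather}
Only the terms with $n\leq d+2+j$ contribute to the coefficient of $\varepsilon^{2j}$ in \eqref{eq:newton}.
\end{theorem}

\begin{proof}
The case $k=0$ is trivial, so let $k\geq1$. The commutator with $H$ is a derivation of the $\star$-product. By Proposition~\ref{prop:eom} and \eqref{eq:chain}, at $q_1=\dots=q_k=q$ we have
\[
\frac\kappa\hbar[\Pi,H]=\sum_i\partial_{x_i}D_{q_i}\Pi=\frac1k\,\partial_xD_q\Pi+\frac1\varepsilon\sum_i\partial_i\big(D_{q_i}\Pi\big).
\]
This identity survives the expansion in $\varepsilon$ at fixed $s$. Indeed, once the scalar denominators are cleared, it is an identity between normally ordered expressions regular in the $x_i$, and their Taylor expansion at $x_i=x$ commutes with $[\,\cdot\,,H]$.

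By Lemma~\ref{lem:fusion}, the functions $\Phi_i=D_{q_i}\Pi$ satisfy the hypothesis of Lemma~\ref{lem:cluster}(ii). So the bracket kills the last sum, and $\cC_k$ solves \eqref{eq:qde}. Lemmas~\ref{lem:unique} and \ref{lem:q0} now give $\cC_k=G(k\kappa)$.

Each $\varepsilon$-coefficient of $G(t\kappa)$ is a polynomial in $t$, and \eqref{eq:newton} is Newton's interpolation formula for these polynomials. The $n$-th finite difference kills the powers of $t$ below $n$, so the inner sum in \eqref{eq:newton} is $O(\varepsilon^{2n})$. This gives the last assertion. The formulas for the other densities are Lemma~\ref{lem:susy}.
\end{proof}

\begin{remark}
The case $k=1$ says that $G(\kappa)=e^{\kappa w}$. For $u^2=u^3=u^4=0$ we have $w=\cP_qu^1$. Hence, for $n\geq2$ and nonzero integers $a_1,\dots,a_n$,
\[
\sum_{g\geq0}\varepsilon^{2g}\int_{\overline M_{g,n+1}}\mathrm{DR}_g\big(-\textstyle\sum a_i,a\big)\,\displaystyle\frac{\Lambda(-1)}{1-\psi_1}\,c_{g,n+1}(e_4\otimes e_1^{\otimes n})=\prod_{i=1}^n\frac{\varphi_{a_i}}{\cxi a_i\varepsilon}.
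\]
\end{remark}

\begin{remark}\label{rem:lax}
Let $\mathsf z$ be a spectral parameter, and consider the operators
\[
\mathbb L=\partial_x-\mathsf z\,\cJ\,e^{-\varepsilon\partial_x},\qquad\mathbb M=\mathsf z\,(D_q\cJ)\,e^{-\varepsilon\partial_x},
\]
whose coefficients are multiplied using $\star$. They satisfy the quantum Lax equation
\[
\frac\kappa\hbar[\mathbb L,\overline G_{4,0}]=\mathbb M\mathbb L-\mathbb L\mathbb M .
\]
Its coefficient of $\mathsf z$ is Proposition~\ref{prop:eom}, and its coefficient of $\mathsf z^2$ is Lemma~\ref{lem:fusion}. At $q=0$ we have $\cJ=e^{\kappa\cS u^1}$, and up to gauge and normalization $\mathbb L$ is the ILW Lax operator of \cite{BR18}. In this limit \eqref{eq:density} shows that the $G_{4,d}$ are the classical DR densities of the Hodge theory, which are those of ILW \cite{Bur15}, with $\cxi\hbar$ as the square of the dispersion parameter. Lemma~\ref{lem:susy} extends them to fields with values in $H^*(E)$.
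\end{remark}

\subsection{Miura nontriviality}
In each of the limits $\hbar=0$ and $q=0$ we have $\overline G_{4,0}=\int\frac12(u^1)^2dx$, so the fermionic fields are constant along its flow. No change of variables achieves this for the full hierarchy.

\begin{prop}\label{prop:miura}
If $F\in\mathcal A$ commutes with $\overline G_{4,0}$, then the component of $F$ of weight $\frac12$ vanishes. Consequently, no change of variables $\tilde u^\alpha=u^\alpha+O(\varepsilon,\hbar,q)$ in $\mathcal A$ transforms the equations of motion of the hierarchy into those of its limit $\hbar=0$ or of its limit $q=0$. The same holds after setting $\varepsilon=0$.
\end{prop}

\begin{proof}
The operator $\frac1\hbar[\,\cdot\,,H]$ raises the weight by one, so we may assume that $F$ has weight $\frac12$. Then $F=\sum_j(F_ju^2_j+\tilde F_ju^3_j)$, where the coefficients depend only on $\varepsilon$, $q$ and the $u^4_l$. Modulo $\hbar$, the equation $\frac1\hbar[F,H]=0$ reads $\delta F=0$. So the coefficients do not depend on the $u^4_l$, and $F=A(\partial_x)u^2+\tilde A(\partial_x)u^3$ with $A,\tilde A\in\mathbb C[\partial_x][\![\varepsilon,q]\!]$. By \eqref{eq:H},
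\[
\frac1\hbar[u^\alpha,H]=-\cxi\hbar\,\partial_x^2\Big((D_q\mathsf G_2)(qe^{u^4})\,u^\alpha_x\Big)+O(\varepsilon^2),\qquad\alpha=2,3,
\]
and the whole right-hand side is linear in the variables $u^\alpha_j$. A nonzero polynomial in $\partial_x$ does not kill a nonconstant differential polynomial. Looking at the lowest order in $\varepsilon$ and then in $q$, we conclude that $A=\tilde A=0$.

A change of variables as in the statement would give $[\tilde u^2,H]=0$, although $\tilde u^2$ has a nonzero component of weight $\frac12$. The argument is the same at $\varepsilon=0$.
\end{proof}

\end{document}
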